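\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\ov}{\overline}
\newcommand{\cT}{\mathcal T}
\newcommand{\fr}{\mathfrak r}
\newcommand{\tr}{\operatorname{tr}}

\title[Rigidity of quadrics]{Rigidity of quadrics of maximum complex tangent space at a CR singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quadric is rigid if every real analytic submanifold that is formally equivalent to it is holomorphically equivalent to it. Gong and Stolovitch proved that product quadrics of dimension $2p$ in $\cc^{2p}$ are rigid under a Brjuno condition. We consider all quadrics whose complexification has the maximum number of deck transformations. We show that a non-resonant one fails to be rigid if and only if one of its equations is that of a non-Brjuno hyperbolic Bishop quadric. For arbitrary eigenvalues, we prove rigidity under an explicit condition on the group generated by the deck transformations. This condition is also necessary when the group is completely reducible, and for every such quadric in $\cc^4$. For $p\geq2$, the quadrics that are not rigid lie in a proper real algebraic set.
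\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $M$ be a germ of real analytic submanifold of $\cc^{2p}$ of the form
\[
M\colon z_{p+j}=E_j(z',\ov z'),\quad 1\leq j\leq p,\qquad z'=(z_1,\dots,z_p),\quad E_j=O(2).
\]
Its tangent space at the origin is complex. We call $M$ a {\it quadric} if the $E_j$ are quadratic forms. A quadric is {\it rigid} if each real analytic germ that is formally equivalent to it is holomorphically equivalent to it.

For $p=1$ the quadrics are classified by the Bishop invariant $\gamma$. They are rigid for $0<\gamma<1/2$ by Moser--Webster \cite{MW83}, and for $\gamma=0$ by Moser \cite{Mo85}. The parabolic quadric, $\gamma=1/2$, is not rigid; see Ahern--Gong \cite{AG09}. In the hyperbolic case $\gamma>1/2$, Gong proved rigidity under a Siegel condition \cite{Go94} and found non-rigid examples \cite{Go04}.

The theory for $p>1$ is due to Gong and Stolovitch \cite{GS14,GS16}. They proved that a {\it product} of elliptic, hyperbolic and complex quadrics with distinct eigenvalues is rigid, provided that each hyperbolic eigenvalue is a root of unity or satisfies the Brjuno condition \cite[Theorems 1.10 and 10.8]{GS14}; see also \cite[Theorem 6.7]{GS16}. Chen \cite{Ch26} has recently shown that the Brjuno condition is necessary when $p=1$, as conjectured in \cite{GS26}.

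Products are a thin subfamily of the quadrics classified in \cite[Theorem 1.1]{GS14}. The purpose of this paper is to study the rigidity of the whole family, with multiple and parabolic eigenvalues allowed.

\subsection{Basic invariants}
Replacing $\ov z'$ by $w'$, we identify the complexification of $M$ with a neighborhood of $0$ in the space $V=\cc^{2p}$ of $(z',w')$. It carries the involution $\rho(z',w')=(\ov w',\ov z')$ and the projections $\pi_1=(z',E(z',w'))$ and $\pi_2=(w',\ov E(w',z'))$. We work under the following assumption of \cite{GS14}.

\medskip\noindent
{\bf Condition D.} {\it The quadratic part of $E(0,w')$ vanishes only at $w'=0$, and $\pi_1$ has $2^p$ deck transformations.}
\medskip

Up to holomorphic equivalence, the quadrics satisfying condition D are
\begin{equation}\label{QA}
Q_A\colon z_{p+j}=\Bigl(\ov z_j+\sum_{k=1}^pa_{jk}z_k\Bigr)^2,\quad 1\leq j\leq p,
\end{equation}
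where $A=(a_{jk})$ is an arbitrary complex matrix; see section~\ref{secrefl}. Let $e_1,\dots,e_{2p}$ be the standard basis of $V$, and set
\[
\ell_j=2(z'+\ov Aw')_j,\qquad \ell_{p+j}=2(w'+Az')_j,\qquad s_i(v)=v-\ell_i(v)e_i.
\]
Each $s_i$ is a {\it reflection}, that is, a linear involution whose fixed set is a hyperplane. The groups of deck transformations of $\pi_1,\pi_2$ are the abelian groups $\cT_1=\langle s_{p+1},\dots,s_{2p}\rangle$ and $\cT_2=\langle s_1,\dots,s_p\rangle$, and $s_{p+j}=\rho s_j\rho$. Let
\[
G=\langle s_1,\dots,s_{2p}\rangle,\qquad \sigma=s_{p+1}\cdots s_{2p}\,s_1\cdots s_p.
\]
The eigenvalues of $\sigma$ are $\mu_1^{\pm1},\dots,\mu_p^{\pm1}$, where the $2+\mu_j+\mu_j^{-1}$ are the eigenvalues of $4A\ov A$. As in \cite{GS14}, the quadric is {\it non-resonant} if $\mu_1,\dots,\mu_p$ are multiplicatively independent.

For $a\in\cc^*$, put $\omega_a(d)=\min_{0<|k|\leq d}|a^k-1|$. We say that $a$ is {\it non-Brjuno} if it is not a root of unity and
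\[
\sum_k2^{-k}\log\bigl(1/\omega_a(2^k)\bigr)=\infty.
\]
This forces $|a|=1$. Since $\omega_a(2d)\leq\omega_{a^2}(d)\leq2\omega_a(d)$ when $|a|=1$, the numbers $a$, $a^2$ and $\pm a^{\pm1}$ are non-Brjuno simultaneously.

\subsection{Rigidity of non-resonant quadrics}
Our first result settles the problem for non-resonant quadrics.

\begin{thm}\label{nonres}
A non-resonant quadric $Q_A$ fails to be rigid if and only if one of the equations \eqref{QA} has the form
\[
z_{p+j}=(\ov z_j+a_{jj}z_j)^2,\qquad 4|a_{jj}|^2=2+\mu+\mu^{-1},\quad\text{$\mu$ non-Brjuno}.
\]
\end{thm}

Thus a non-resonant quadric with a non-zero off-diagonal entry in each row of $A$ is rigid, however small the divisors of $\sigma$ may be.

\subsection{Rigidity of general quadrics}
Form a directed graph on $\{1,\dots,2p\}$, with an arrow $j\to i$ when $i\neq j$ and $\ell_i(e_j)\neq0$. A {\it base} is a strongly connected component $\alpha$ that no arrow enters from outside. The group $G$ acts irreducibly on
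\[
X_\alpha=V\Big/\bigcap_{i\in\alpha}\ker\ell_i,
\]
and we call $r_\alpha=\dim X_\alpha$ the {\it rank} of $\alpha$. We say that $\alpha$ is
\begin{itemize}
\item {\it isolated} if no arrow leaves it;
\item {\it self-conjugate} if it equals its image $\ov\alpha$ under $j\leftrightarrow p+j$;
\item {\it non-degenerate} if $r_\alpha=\#\alpha$, and {\it parabolic} if $r_\alpha=1<\#\alpha$.
\end{itemize}
Finally, $\alpha$ is a {\it polygon with multiplier} $a\in\cc^*$ if $r=r_\alpha$ is even and, in suitable coordinates of $X_\alpha$, each $s_i$ with $i\in\alpha$ acts as one of the exchanges
\begin{equation}\label{poly}
x_k\leftrightarrow\pm x_{k+1},\quad 1\leq k\leq r,\qquad x_{r+1}:=ax_1.
\end{equation}
Here every $k$ must occur, with one parity of $k$ for $\cT_1$ and the other for $\cT_2$. The polygon is {\it non-Brjuno} if $a$ is.

\medskip\noindent
{\bf Condition R.} {\it
\begin{itemize}
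\item[(R1)] No base is parabolic.
\item[(R2)] No base is a non-Brjuno polygon.
\item[(R3)] If a vertex lies in no base, the ranks of the bases from which it can be reached add up to at least $2$.
\end{itemize}}
\medskip

When $A$ has no zero row, (R3) follows from (R1).

\begin{thm}\label{rigid}
Every quadric $Q_A$ that satisfies condition {\rm R} is rigid.
\end{thm}

Nothing is assumed about $\sigma$, which need not be diagonalizable. For the products of \cite{GS14}, every vertex lies in a polygon of rank $2$ with multiplier $\pm\mu_j^{\pm1}$, and we recover the theorem of Gong and Stolovitch. Complex components whose eigenvalues are roots of unity, left open in \cite{GS16}, are covered too. In the opposite direction we prove the following.

\begin{thm}\label{nonrigid}
Let $\alpha$ be a base that is parabolic or a non-Brjuno polygon. Then $Q_A$ is not rigid in each of the following cases:
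\begin{itemize}
\item[(i)] $r_\alpha\leq2$, and $\alpha$ is self-conjugate or isolated;
\item[(ii)] $\alpha$ is isolated and non-degenerate.
\end{itemize}
\end{thm}

\begin{cor}\label{iff}
{\rm(i)} Suppose that $G$ is completely reducible, or that $p\leq2$. Then $Q_A$ is rigid if and only if it satisfies condition {\rm R}.

{\rm(ii)} Let $p\geq2$. If all $a_{jk}\neq0$, $\det(I-A\ov A)\neq0$ and $|a_{11}|\neq1/2$, then $Q_A$ is rigid.
\end{cor}

For example, when $ab\neq0$ the quadric
\[
z_3=(\ov z_1+az_1)^2,\qquad z_4=(\ov z_2+bz_1+cz_2)^2
\]
is rigid exactly when the Bishop quadric given by its first equation is. The value of $c$ is irrelevant, even if it is parabolic or non-Brjuno.

We do not know whether condition R is necessary in general. The undecided quadrics are resonant, have $p\geq3$, and have a group $G$ that is not completely reducible. Among quadrics with distinct eigenvalues, they occur only when a non-Brjuno polygon of rank at least $4$ is not isolated.

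\subsection{Methods}
The proof in \cite{GS14} linearizes $p$ commuting biholomorphisms. No such family is available for a general quadric, and the Zariski closure of $G$ need not be reductive. In section~\ref{seclin} we prove convergence for three kinds of subgroups. The decisive kind consists of groups containing a lattice of translations along the fibers of a linear projection. In section~\ref{secrigid} we find such a lattice in the fibers of $V\to\bigoplus X_\alpha$, which is why only the bases matter. Section~\ref{secdiv} treats divergence. It uses the radial maps of \cite{Go04} and, following \cite{Ch26}, combines Yoccoz's theorem with the parameter argument of Ilyashenko and P\'erez-Marco \cite{PM01}.

\subsection{Notation}
Let $\mathcal P_d$ be the space of homogeneous polynomial maps $V\to V$ of degree $d$. For $g\in GL(V)$ put $\delta_gf=g^{-1}\circ f\circ g-f$. Given a norm on $V$, $B_r$ is the ball of radius $r$ and $\|f\|=\sup_{B_1}|f|$. Constants $C$ are independent of $d\geq2$. By the mean value inequality on balls of radius $1/d$, the sup norm and the $L^2$ norm on $B_1$ of a homogeneous polynomial of degree $d$ agree up to a factor $Cd^C$. We write $v\otimes\ell$ for the map $u\mapsto\ell(u)v$. Closures of linear groups are Zariski closures unless stated otherwise, and $H$ is the closure of $G$.

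\section{Quadrics and reflection groups}\label{secrefl}

In this section we turn rigidity into a linearization problem and describe the action of $G$ on the spaces $X_\alpha$.

\subsection{Reduction to linearization}
We use the following facts from \cite[Lemma 4.1, Propositions 2.10 and 4.2]{GS14}.
\begin{itemize}
\item[(a)] Under the first half of condition D, each formal deck transformation converges. It is determined by its linear part, which is a deck transformation for the quadratic part of $M$.
\item[(b)] Two submanifolds satisfying condition D are holomorphically (resp.\ formally) equivalent if and only if their deck transformations are conjugate by a holomorphic (resp.\ formal) map commuting with $\rho$.
\item[(c)] Commuting holomorphic involutions with linear parts $s_{p+1},\dots,s_{2p}$, together with $\rho$, are holomorphically conjugate to the generating deck transformations of $\pi_1$ and the involution $\rho$ of some real analytic $M$ satisfying condition D.
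\end{itemize}

Consider a quadric satisfying condition D. By (a), its deck transformations are linear. They are $2^p$ commuting involutions fixing $z'$ \cite[Lemma 2.1]{GS14}. Hence they are the sign changes of $L_1,\dots,L_p$ in some linear coordinates $(z',L_1,\dots,L_p)$. Up to quadratic forms in $z'$, the $E_j$ are then linearly independent combinations of the $L_k^2$. So the quadric is equivalent to $z_{p+j}=L_j^2(z',\ov z')$, and a linear change of $z'$ gives \eqref{QA}.

\begin{defn}
A group $\Gamma\subset GL(V)$ is {\it rigid} if the following holds. Whenever $F$ is a formal map tangent to the identity and $FgF^{-1}$ converges for all $g\in\Gamma$, there is a convergent $\Phi$, tangent to the identity, such that $\Phi^{-1}F$ commutes with $\Gamma$.
\end{defn}

In this situation $\Phi^{-1}F$ commutes with the closure of $\Gamma$. Therefore $FhF^{-1}=\Phi h\Phi^{-1}$ converges for every $h$ in that closure.

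\begin{lemma}\label{reduce}
{\rm(i)} If $G$ is rigid, so is $Q_A$.

{\rm(ii)} Suppose that $Q_A$ is rigid. Let $F$ be a formal map tangent to the identity such that the $\tau_i=Fs_iF^{-1}$ converge and $\tau_{p+j}=\rho\tau_j\rho$. Then $FhF^{-1}$ converges for all $h\in H$.
\end{lemma}

\begin{proof}
We begin with a remark. Suppose that $\tau_{p+j}=\rho\tau_j\rho$, and that $\Psi\tau_i=s_i\Psi$ for all $i$, with $\Psi$ tangent to the identity. Then $\frac12(\Psi+\rho\Psi\rho)$ has the same properties and commutes with $\rho$.

(i) Let $f=(f',f'')$ be a formal equivalence from $Q_A$ to $M$. After a polynomial change of coordinates for $M$, we have $f=I+O(3)$. The map $F=(f'\circ\pi_1,\ov{f'}\circ\pi_2)$ is tangent to the identity and commutes with $\rho$. The $Fs_iF^{-1}$ are formal deck transformations of $M$. By (a) they converge, so $M$ satisfies condition D. The rigidity of $G$, the remark and (b) give a holomorphic equivalence.

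(ii) Realize the $\tau_i$ by a submanifold $M$ as in (c). By the remark and (b), $M$ is formally equivalent to $Q_A$, hence holomorphically equivalent. So there is a biholomorphism $\Phi$ with all $\Phi^{-1}\tau_i\Phi$ linear. Composing it with a linear map, we may take $\Phi$ tangent to the identity. Then $\Phi^{-1}F$ commutes with $G$, and so with $H$.
\end{proof}

\subsection{The action on a base}
For a base $\alpha$, put
\[
G_\alpha=\langle s_i\colon i\in\alpha\rangle,\quad W_\alpha=\operatorname{span}\{e_i\colon i\in\alpha\},\quad Y_\alpha=W_\alpha\cap\bigcap_{i\in\alpha}\ker\ell_i.
\]
The group $G_\alpha$ preserves $W_\alpha$, fixes $Y_\alpha$ pointwise, and fixes each $e_j$ with $j\notin\alpha$. These $e_j$ span a $G$-invariant subspace. Thus $W_\alpha$ and $X_\alpha=W_\alpha/Y_\alpha$ can be regarded as quotients of the $G$-module $V$, on which the $s_j$ with $j\notin\alpha$ act trivially.

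An invariant subspace on which $\ell_i\neq0$ contains $e_i$. It then contains $e_k$ for every $k$ that can be reached from $i$. In particular $X_\alpha$ is irreducible. Let $\Gamma_\alpha$ be the image of $G$ in $GL(X_\alpha)$, and let $L_\alpha$ be the identity component of its closure.

A linear group is {\it monomial} if it permutes the axes of some coordinate system.

\begin{lemma}\label{irred}
Let $\Gamma\subset GL(X)$ be an irreducible group generated by reflections, neither finite nor monomial. Then the Lie algebra $\mathfrak l$ of its closure is semisimple, acts irreducibly on $X$, and has no $\Gamma$-invariant ideal other than $0$ and $\mathfrak l$.
\end{lemma}

\begin{proof}
The algebra $\mathfrak l$ is non-zero, and it is traceless because $\det=\pm1$ on $\Gamma$. Let $\mathfrak a\neq0$ be an invariant ideal. The socle of the $\mathfrak a$-module $X$ is $\Gamma$-invariant, so this module is semisimple. The group $\Gamma$ permutes its isotypic components transitively. If there were several, some reflection $s$ would move one of them, and $s-I$ would be injective on it. They would all be lines, and $\Gamma$ would be monomial.

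Hence $X=X_1\otimes X_2$, where $\mathfrak a$ acts irreducibly on $X_1$ and trivially on $X_2$, and $\dim X_1\geq2$. Each element of $\Gamma$ normalizes $\operatorname{End}(X_1)\otimes I$, so it is a tensor product. The eigenvalues of a reflection in $\Gamma$ are therefore products $b_ic_j$, with $b_1c_1=-1$ and all others equal to $1$. If $\dim X_2\geq2$, this contradicts $(b_1c_1)(b_2c_2)=(b_1c_2)(b_2c_1)$. So $\mathfrak a$ acts irreducibly on $X$.

In particular $\mathfrak l$ is irreducible and traceless, hence semisimple. The ideal complementary to $\mathfrak a$ vanishes by Schur's lemma.
\end{proof}

\begin{lemma}\label{types}
If $\Gamma_\alpha$ is infinite, then either $\alpha$ is a polygon, or $r_\alpha\geq3$ and Lemma~\ref{irred} applies to $\Gamma_\alpha$. In both cases $L_\alpha$ has no proper non-trivial closed connected subgroup normalized by $\Gamma_\alpha$.
\end{lemma}

\begin{proof}
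Suppose that $\Gamma_\alpha$ is monomial. Each generator is a sign change of one coordinate or an exchange $x_k\leftrightarrow bx_l$. If two such reflections commute, the sets of coordinates that they involve are equal or disjoint. If two exchanges of the same pair commute, their coefficients $b$ agree up to sign.

Join $k$ and $l$ by an edge of color $\nu$ when a generator of $\cT_\nu$ exchanges these two axes. The resulting graph is connected, and each vertex meets at most one edge of each color. So it is a path or an even cycle, possibly of length two. For a path, a dilation turns all generators into signed permutations, so that $\Gamma_\alpha$ would be finite. For a cycle, no sign change can occur, and a dilation gives \eqref{poly}. Then $\Gamma_\alpha$ induces all permutations of the axes, so it acts irreducibly on the traceless diagonal matrices. Hence $L_\alpha$ is the diagonal torus of $SL(X_\alpha)$, and the last assertion holds.

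If $\Gamma_\alpha$ is not monomial, Lemma~\ref{irred} applies. In dimension $2$, commuting reflections agree up to sign, and $\Gamma_\alpha$ would be virtually cyclic. Thus $r_\alpha\geq3$.
\end{proof}

\section{Linearization of groups of biholomorphisms}\label{seclin}

We first reduce the rigidity of a group to a linear estimate. We then verify the estimate for the groups that we need.

\subsection{A convergence criterion}
The following is a version of the iteration of Brjuno and R\"ussmann \cite{Br71,Ru02}. It is arranged so that the linear maps need not preserve any ball.

\begin{lemma}\label{newton}
Let $\Gamma\subset GL(V)$. Suppose that there are a norm on $V$, a finite set $S\subset\Gamma$, and a non-decreasing $\Omega\geq1$ with $\sum2^{-k}\log\Omega(2^k)<\infty$, with the following property. For each $f\in\mathcal P_d$, $d\geq2$, there is $f^*\in\mathcal P_d$ such that $f-f^*$ commutes with $\Gamma$ and
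\begin{equation}\label{gap}
\|f^*\|\leq\Omega(d)\max_{g\in S}\|\delta_gf\|.
\end{equation}
Then $\Gamma$ is rigid.
\end{lemma}

\begin{proof}
Write $FgF^{-1}=g\circ(I+u_g)$ for $g\in S$. Assume that, for some $m\geq8$ and $r>0$,
\begin{equation}\label{ind}
u_g=O(m+1),\qquad u_g\text{ is holomorphic and }|u_g|\leq r\text{ on }B_r.
\end{equation}
Conjugating by a Taylor polynomial of $F$, we achieve this for $m=8$.

If the lowest non-linear term $F_d$ of $F$ has degree $d\leq m$, then $\delta_gF_d=0$ for $g\in S$. Replacing $F$ by $F\circ(I+F_d)^{-1}$ does not change the $u_g$. So the $u_g$ can be computed from a map $I+f+O(2m+1)$, where $f$ has terms of degrees $m+1,\dots,2m$. This gives
\[
u_g=\delta_gf+O(2m+1)=\delta_gf^*+O(2m+1),
\]
where $f^*$ is obtained from \eqref{gap} degree by degree. Put
\[
\psi=I+f^*,\qquad\psi_g=g^{-1}\psi g=I+f^*+\delta_gf^*.
\]
Conjugation by $\psi$ replaces $u_g$ by $u_g^+$, where
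\[
I+u_g^+=\psi_g^{-1}\circ(I+u_g)\circ\psi,\qquad u_g^+=O(2m+1).
\]

Define $\theta$ by $\theta^{-m}=m^3\Omega(2m)$, and set $t=\theta r$ and $\eta=2t/m^2$. The part of degree $d$ of $u_g$ has norm at most $r^{1-d}$. By \eqref{gap} and the Schwarz lemma, $u_g$, $\psi-I$ and $\psi_g-I$ are bounded on $B_t$ by $2m\Omega(2m)\theta^{m+1}r=\eta$. On $B_{t(1-1/m)}$ the derivative of $\psi_g-I$ has norm at most $2/m$. By the contraction principle, $\psi_g^{-1}$ is defined on $B_{t(1-1/m)-\eta}$, and $|\psi_g^{-1}-I|\leq\eta$ there.

Let $r^+=t(1-2/m)$. Since $3\eta\leq t/m$, the map $u_g^+$ is defined on $B_{r^+}$ and bounded by $3\eta\leq r^+$. Thus \eqref{ind} holds for $(2m,r^+)$, and $\psi(B_{r^+})\subset B_r$.

Iterate with $m=2^k$. By the assumption on $\Omega$, the radii decrease to a positive limit $r_\infty$. The compositions of the maps $\psi$ are bounded on $B_{r_\infty}$ and their Taylor coefficients stabilize. In the limit we get a convergent $\Phi$ such that $\Phi^{-1}F$ commutes with $S$. By \eqref{gap}, each homogeneous part of $\Phi^{-1}F$ commutes with $\Gamma$.
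\end{proof}

\begin{cor}\label{cyclic}
Suppose that $b\in\cc^*$ is neither a root of unity nor non-Brjuno. Then $g=\operatorname{diag}(b,b^{-1},1,\dots,1)$ generates a rigid group.
\end{cor}

\begin{proof}
The operator $\delta_g$ multiplies each monomial map of degree $d$ by some $b^k-1$ with $|k|\leq d+1$. So \eqref{gap} holds for the polydisc norm, with $\Omega(d)=Cd^C/\omega_b(d+1)$.
\end{proof}

\subsection{Groups containing a lattice of fiber translations}

\begin{prop}\label{fiber}
Let $Y\subset V$ be a subspace, let $X=V/Y$, and let $N\subset GL(V)$ be a group that preserves $Y$ and acts trivially on $X$. Suppose that there are $x^0\in X$ and linear maps $\lambda_i\colon X\to Y$ such that $I+\lambda_i\in N$ and the vectors $\lambda_ix^0$ form a basis of $Y$ over $\rr$. Then $N$ is rigid.
\end{prop}

\begin{proof}
Write $V=X\oplus Y$, with coordinates on $X$ in which $x^0=(1,0,\dots,0)$. Let $P$ be the polydisc with radii $(1,\epsilon,\dots,\epsilon)$, and let $\Sigma$ be its distinguished boundary. Fix $\epsilon$ so small that the $\lambda_ix$ form a real basis of $Y$ for all $x\in\Sigma$. Choose a norm on $Y$ with $\sum|\lambda_ix|\leq1/2$ on $\Sigma$. We give $V$ the norm whose unit ball is $P\times\{|y|\leq1\}$.

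Let $\mathcal E$ be the free $\cc[x]$-module of polynomial maps $V\to V$ of degree at most $1$ in $y$. For $g\in N$, the operator $\delta_g$ is $\cc[x]$-linear on $\mathcal E$. By linear algebra over $\cc(x)$, there is a finite $S_1\subset N$ such that an element of $\mathcal E$ commuting with $S_1$ commutes with $N$. Fix $T\geq2$ with $gB_1\subset P\times\{|y|\leq T\}$ for $g\in S_1$.

By compactness, there is a finite set $\Lambda$ of integer combinations of the $\lambda_i$ with this property: for $x\in\Sigma$, each $y$ with $|y|\leq T$ equals $y'+\lambda x$ for some $|y'|\leq1/2$ and $\lambda\in\Lambda$. Let $S=S_1\cup(I+\Lambda)$. Take $f=(f_X,f_Y)\in\mathcal P_d$ and put $\delta=\max_{g\in S}\|\delta_gf\|$.

{\it Step 1: $f$ is almost affine in $y$.} Fix $x\in\Sigma$. Let $u(y)$ be a vector-valued polynomial with
\[
|u(y+\lambda x)-u(y)|\leq\kappa\quad\text{for } |y|\leq1/2,\ \lambda\in\Lambda.
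\]
Put $m(t)=\sup_{|y|\leq t}|u(y)-u(0)|$. The choice of $\Lambda$ and the Schwarz lemma give $m(T)\leq m(1/2)+\kappa\leq m(T)/4+\kappa$. Hence
\begin{equation}\label{liou}
m(T)\leq2\kappa.
\end{equation}
For $|y|\leq1$ and $\lambda\in\Lambda$ we have
\begin{align*}
f_X(x,y+\lambda x)-f_X(x,y)&=O(\delta),\\
f_Y(x,y+\lambda x)-f_Y(x,y)&=\lambda f_X(x,y)+O(\delta).
\end{align*}
By \eqref{liou}, $f_X(x,y)=f_X(x,0)+O(\delta)$ for $|y|\leq T$. So the right side of the second identity is constant in $y$ up to $O(\delta)$. By the Cauchy inequalities, \eqref{liou} applies to $\partial_yf_Y$ with $\kappa=C\delta$. Set
\[
f^1(x,y)=\bigl(f_X(x,0),\ f_Y(x,0)+\partial_yf_Y(x,0)y\bigr)\in\mathcal E\cap\mathcal P_d.
\]
We obtain $|f-f^1|\leq C\delta$ on $\Sigma\times\{|y|\leq T\}$, and hence on $P\times\{|y|\leq T\}$. By the choice of $T$, $\|\delta_gf^1\|\leq C\delta$ for $g\in S_1$.

{\it Step 2: division.} We use the following theorem of H\"ormander \cite[Theorem 7.6.11]{Ho90}. Let $\mathsf D$ be a matrix of polynomials on $X$, and let $\varphi$ be a Lipschitz plurisubharmonic function. Then there are $q,C$ such that for each entire vector $u$ there is an entire $\tilde u$ with $\mathsf D\tilde u=\mathsf Du$ and
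\[
\int|\tilde u|^2e^{-\varphi}(1+|x|^2)^{-q}\leq C\int|\mathsf Du|^2e^{-\varphi}.
\]
Let $\varphi$ be the norm with unit ball $P$. Let $\mathsf D$ be the matrix of $(\delta_g)_{g\in S_1}$ on $\mathcal E$, and let $u$ be the coefficient vector of $f^1$. The entries of $\mathsf Du$ are homogeneous of degree $d$ or $d-1$, and they are $O(\delta)$ on $P$.

The vector $\tilde u$ defines an entire map, affine in $y$. Let $f^2$ be its homogeneous part of total degree $d$. Then $\delta_gf^2=\delta_gf^1$ for $g\in S_1$. The weights are circular, so passing to homogeneous parts does not increase the integral on the left. For a homogeneous polynomial $c(x)$ of degree $k\in\{d-1,d\}$, polar coordinates show that both weighted integrals of $|c|^2$ equal $(2k)!\sup_P|c|^2$ up to a factor $Cd^C$. Therefore $\|f^2\|\leq Cd^C\delta$.

Now $f^1-f^2$ commutes with $N$, and $f^*=f-f^1+f^2$ satisfies \eqref{gap} with $\Omega(d)=Cd^C$.
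\end{proof}

\subsection{Rigid subgroups of a base}
For lattices of higher rank, the next lemma goes back to Cairns--Ghys \cite{CG97}. We prove it by minimizing an energy, as for equivariant harmonic maps, and then applying the commutator argument of Solovay and Kitaev; compare Dolgopyat \cite{Do02}.

\begin{lemma}\label{semi}
Let $\Gamma\subset GL(V)$ be finitely generated, and suppose that its closure $L$ has a semisimple Lie algebra $\mathfrak l$. Then $\Gamma$ is rigid.
\end{lemma}

\begin{proof}
Let $S=S^{-1}$ be a finite generating set. Let $K$ be a maximal compact subgroup of $L$, with Lie algebra $\mathfrak k$, and fix a $K$-invariant Hermitian norm on $V$. Each $g\in L$ has a polar decomposition $g=k_ge^{Z_g}$, with $k_g\in K$ and $Z_g=\frac12\log g^*g\in i\mathfrak k$.

{\it Step 1: balancing the generators.} Consider $\mathsf E(h)=\sum_{g\in S}\tr Z_{hgh^{-1}}^2$ on $L$. On a sublevel set, the $hgh^{-1}$ with $g\in S$ are bounded. Hence conjugation by $h$ is bounded on the linear span of $\Gamma$, which contains $\mathfrak l$. The Hermitian operator $\operatorname{ad}Z_h$ on $\mathfrak l$ is thus bounded above. It is traceless and $\operatorname{ad}$ is injective, so $Z_h$ is bounded.

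Therefore $\mathsf E$ has a minimum. After conjugating $\Gamma$, we may assume that it is attained at $h=I$. For $Z\in i\mathfrak k$ and $g_t=e^{tZ}ge^{-tZ}$,
\[
\frac{d}{dt}\Big|_{t=0}\tr Z_{g_t}^2=\tr\bigl(Z(\log gg^*-\log g^*g)\bigr)=-2\tr\bigl(Z(Z_g+Z_{g^{-1}})\bigr).
\]
Summing over $S$, we get
\begin{equation}\label{balance}
\sum_{g\in S}Z_g=0.
\end{equation}

{\it Step 2: passing to $K$.} Let $L$ act on $\mathcal P_d$ by $\pi(g)f=gfg^{-1}$, and use the $L^2$ norm $\|\cdot\|_2$ on $B_1$. Let $f$ be a unit vector orthogonal to the invariant vectors, and put $\epsilon=\max_{g\in S}\|\pi(g)f-f\|_2$. By Lemma~\ref{newton}, it suffices to prove $\epsilon^{-1}\leq Cd^C$. We may assume $\epsilon\leq1$.

Let $\nu_g$ be the spectral measure at $f$ of the Hermitian operator $d\pi(Z_g)$. Then $\int e^{2t}d\nu_g=\|\pi(g)f\|_2^2\leq1+3\epsilon$, and $\sum_g\int t\,d\nu_g=0$ by \eqref{balance}. Since $(e^t-1)^2\leq e^{2t}-1-2t$, we get
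\[
\sum_{g\in S}\int(e^t-1)^2\,d\nu_g\leq3\epsilon\,\#S.
\]
Also $|e^{ict}-1|\leq4|e^t-1|$ for real $t$ and $0\leq c\leq2$. Hence $f$ is moved by at most $C\sqrt\epsilon$ by $e^{Z_g}$, and by each element of
\[
S'=\{k_g,\ e^{iZ_g},\ e^{i\sqrt2Z_g}\colon g\in S\}\subset K.
\]
The compact group topologically generated by $S'$ contains $e^{itZ_g}$ for all real $t$. So its Zariski closure contains $\Gamma$, and this compact group is $K$.

{\it Step 3: approximation by words.} Let $n(\eta)$ be the least $n$ such that the words of length at most $n$ in $S'^{\pm1}$ are $\eta$-dense in $K$. Let $\eta$ be small. Each $k\in K$ is $e^Zw$, where $w$ is such a word and $|Z|\leq C\eta$. As $\mathfrak k=[\mathfrak k,\mathfrak k]$, we can write $Z=\sum_{j=1}^q[U_j,U_j']$, with $q=\dim\mathfrak k$ and $U_j,U_j'=O(\sqrt\eta)$.

The product of the commutators of $e^{U_j}$ and $e^{U'_j}$ is $e^Z+O(\eta^{3/2})$. This remains true when these exponentials are replaced by words within $\eta$ of them. Thus $n(\eta/2)\leq(4q+1)n(\eta)$, and $n(\eta)\leq C\eta^{-C}$.

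On $K$, the map $\pi$ is Lipschitz with constant $Cd$. Taking for $\eta$ a small multiple of $1/d$, we obtain
\[
\|\pi(k)f-f\|_2\leq\tfrac12+Cd^C\sqrt\epsilon,\qquad k\in K.
\]
The average of $\pi(k)f$ over $K$ is zero. Hence $1\leq\frac12+Cd^C\sqrt\epsilon$.
\end{proof}

When $\alpha$ is degenerate, the closure of $G_\alpha$ is not reductive. We therefore pass to a subgroup.

\begin{lemma}\label{sub}
Suppose that $\Gamma_\alpha$ is infinite and that $\alpha$ is not a non-Brjuno polygon. Then $G_\alpha$ has a rigid subgroup $\Delta_\alpha$ with infinite image in $\Gamma_\alpha$.
\end{lemma}

\begin{proof}
Put $r=r_\alpha$. Suppose first that $\alpha$ is a polygon. Its multiplier $a$ is not a root of unity. The group $G_\alpha$ contains a generator acting as $x_r\leftrightarrow\pm ax_1$, and a conjugate of a generator acting as $x_r\leftrightarrow\pm x_1$. Their product $g$ has the eigenvalues $b,b^{-1}$ with $b=\pm a$, and $g-I$ has rank at most $2$ on $V$. So Corollary~\ref{cyclic} applies to $g$.

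Otherwise $r\geq3$, and $L_\alpha$ is semisimple and irreducible. By Jordan's theorem, there is $m$ such that $m$th powers commute in every finite or monomial subgroup of $GL_r(\cc)$. Fix $i\in\alpha$. For $h_1,\dots,h_r\in L_\alpha$, put $t_k=h_ks_ih_k^{-1}$ and consider these conditions on $X_\alpha$:
\begin{itemize}
\item[(1)] the $h_ke_i$ form a basis of $X_\alpha$, and the $\ell_ih_k^{-1}$ form a basis of $X_\alpha^*$;
\item[(2)] $\ell_i(h_k^{-1}h_le_i)\neq0$ for all $k,l$;
\item[(3)] $(t_1t_2)^m$ and $(t_1t_3)^m$ do not commute.
\end{itemize}
Each defines a Zariski open subset of $L_\alpha^r$. The first is non-empty by irreducibility, and the second contains $(I,\dots,I)$.

For the third, let $\mathfrak m$ be the $(-1)$-eigenspace of $\operatorname{Ad}s_i$ in the Lie algebra of $L_\alpha$. It is non-zero by Schur's lemma. If $[\mathfrak m,\mathfrak m]=0$, it would be an abelian ideal. So there are $U,U'\in\mathfrak m$ that do not commute. For $(h_1,h_2,h_3)=(I,e^{\epsilon U},e^{\epsilon U'})$ we have $t_1t_2=e^{-2\epsilon U}$ and $t_1t_3=e^{-2\epsilon U'}$. Hence (3) holds for small $\epsilon\neq0$.

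Since $\Gamma_\alpha\cap L_\alpha$ is Zariski dense in $L_\alpha$, we can satisfy (1)--(3) with $h_k\in\Gamma_\alpha$. Lift the $h_k$ to $G_\alpha$, and let $\Delta_\alpha$ be generated by the resulting reflections $t_k$ of $V$. By (1),
\[
V=\operatorname{span}\{h_ke_i\}\oplus\ker(V\to X_\alpha).
\]
The group $\Delta_\alpha$ acts trivially on the second summand. On the first it is irreducible by (1) and (2), and neither finite nor monomial by (3). Lemmas~\ref{irred} and~\ref{semi} finish the proof.
\end{proof}

\section{Rigidity of quadrics}\label{secrigid}

This section is devoted to the proof of Theorem~\ref{rigid}. By Lemma~\ref{reduce}, it suffices to show that $G$ is rigid under condition R. Let $F$ be a formal map tangent to the identity such that $FgF^{-1}$ converges for $g\in G$. Set
\[
H^+=\{h\in H\colon FhF^{-1}\text{ converges}\}.
\]
This group contains $G$, and it contains the closure of each of its rigid subgroups. Let $X=\bigoplus X_\alpha$, the sum being over all bases. The map $V\to X$ is onto, with kernel
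\[
Y=\operatorname{span}\{e_j\colon j\text{ lies in no base}\}\oplus\bigoplus Y_\alpha.
\]
Let $N$ be the normal subgroup of $H^+$ consisting of the elements that act trivially on $X$.

\subsection{Convergence over the bases}
If $\Gamma_\alpha$ is finite, put $H_\alpha=\{I\}$. Otherwise take $\Delta_\alpha$ from Lemma~\ref{sub}, which applies by (R2). Let $H_\alpha$ be generated by the $G_\alpha$-conjugates of the identity component of the closure of $\Delta_\alpha$.

A group generated by closed connected subgroups is closed and connected. Thus $H_\alpha$ is closed, connected, contained in $H^+$ and normalized by $G_\alpha$. By Lemma~\ref{types}, its image in $GL(X_\alpha)$ is $L_\alpha$. Like $G_\alpha$, it preserves $W_\alpha$, fixes $Y_\alpha$ pointwise, and fixes the $e_j$ with $j\notin\alpha$.

\subsection{Construction of fiber translations}

\begin{lemma}\label{transl}
The group $N$ satisfies the hypothesis of Proposition~\ref{fiber}.
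\end{lemma}

\begin{proof}
For $v\in Y$, let $\Lambda_v=\{\ell\in X^*\colon I+v\otimes\ell\in N\}$. Each generator $s_i$ either fixes $v$ or acts trivially on $X$. So $\Lambda_v$ is $G$-invariant. If it contains a non-zero element of $X_\alpha^*$, its complex span contains $X_\alpha^*$. Call $v$ {\it good} if this span has dimension at least $2$. We claim that the good vectors span $Y$.

Let $j$ lie in no base, and suppose that $j$ can be reached from a vertex $i$ of a base $\alpha$. The span of $Ge_i$ contains $e_j$, so $\ell_j(ge_i)\neq0$ for some $g\in G$. The reflection $t=gs_ig^{-1}$ fixes $e_j$, because $\ell_ig^{-1}\in X_\alpha^*$. A computation gives
\[
s_j\,ts_jt=I+e_j\otimes(\ell_jt-\ell_j),\qquad\ell_jt-\ell_j=-\ell_j(ge_i)\,\ell_ig^{-1}\neq0.
\]
Thus the span of $\Lambda_{e_j}$ contains $X_\alpha^*$. By (R3), $e_j$ is good.

Next let $Y_\alpha\neq0$. Then $r_\alpha\geq2$ by (R1). An element of the group $G_\alpha H_\alpha$ that acts trivially on $X_\alpha$ belongs to $N$, and has the form $I+\lambda$ with $\lambda\colon X_\alpha\to Y_\alpha$. Let $Y'$ be the span of the images of all these $\lambda$. For $i\in\alpha$,
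\[
(I+\lambda)s_i(I-\lambda)s_i=I+\lambda(e_i)\otimes\ell_i.
\]
So $Y'$ is spanned by good vectors, and we must show that $Y'=Y_\alpha$.

Let $L'$ be the image in $GL(W_\alpha/Y')$ of $G_\alpha$ if $\Gamma_\alpha$ is finite, and of $H_\alpha$ otherwise. By the definition of $Y'$, the group $L'$ maps bijectively onto $\Gamma_\alpha$ or $L_\alpha$. Hence it is a reductive algebraic group. It is normalized by $G_\alpha$ and acts non-trivially on the irreducible module $X_\alpha$, so it fixes no non-zero vector there.

The sum of the non-trivial irreducible $L'$-submodules of $W_\alpha/Y'$ is therefore a $G_\alpha$-invariant complement to $Y_\alpha/Y'$. Since $G_\alpha$ acts trivially on $Y_\alpha$, this complement contains the class of $e_i=\frac12(e_i-s_ie_i)$ for each $i\in\alpha$. Hence $Y'=Y_\alpha$, and the claim is proved.

Choose a basis $\{v_k\}$ of $Y$ consisting of good vectors, and linearly independent $\ell_k',\ell_k''\in\Lambda_{v_k}$. For $x^0$ outside a proper real algebraic set, the numbers $\ell'_k(x^0)$ and $\ell''_k(x^0)$ are independent over $\rr$ for every $k$. The maps $v_k\otimes\ell_k'$ and $v_k\otimes\ell_k''$ are the required $\lambda_i$.
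\end{proof}

\subsection{End of the proof}
By Proposition~\ref{fiber}, $N$ is rigid. Its closure lies in $H^+$ and acts trivially on $X$, so $N$ is closed. After composing $F$ on the left with a convergent map, we may assume that $F$ commutes with $N$.

The groups $H_\alpha$ commute with each other and normalize $N$. So $N\prod H_\alpha$ is a closed group. It has finite index in $H^+$, because its image $\prod L_\alpha$ has finite index in the image of $H$ in $GL(X)$. Thus $H^+$ is closed, and $H^+=H$.

By Mostow's theorem, $H$ is the semidirect product of a reductive group and its unipotent radical. The latter acts trivially on the completely reducible module $X$, so it lies in $N$. Let $K$ be a maximal compact subgroup of the reductive factor. Define, coefficient by coefficient,
\[
F_0=\int_Kk^{-1}Fk\,dk,\qquad\text{so that}\quad F_0F^{-1}=\int_Kk^{-1}(FkF^{-1})\,dk.
\]
As $K$ normalizes $N$, the map $F_0$ commutes with $N$. It also commutes with $K$, and hence with $H$.

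The compact sets $\{k\in K\colon\|(FkF^{-1})_d\|\leq m^d\text{ for all }d\}$, $m=1,2,\dots$, cover $K$. By Baire's theorem one of them has an interior point, and finitely many of its translates cover $K$. So the maps $FkF^{-1}$ are holomorphic and uniformly bounded on a fixed ball. Therefore $F_0F^{-1}$ converges. Its inverse $\Phi$ satisfies $\Phi^{-1}F=F_0$. This shows that $G$ is rigid, and Theorem~\ref{rigid} is proved. \qed

\section{Divergence and non-rigid quadrics}\label{secdiv}

We now prove Theorem~\ref{nonrigid}, and then deduce the remaining statements of the introduction.

\subsection{Formally trivial deformations}
Let $\fr=\prod_{d\geq2}\fr_d$, where the $\fr_d\subset\mathcal P_d$ are complex subspaces. We call $\fr$ {\it admissible} if $I+\fr$ is a group normalized by $G$ and $\rho$, and
\begin{equation}\label{split}
\fr_d=\fr_d^{\cT_1}+\fr_d^{\cT_2},\qquad d\geq2.
\end{equation}
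Here $\fr_d^{\cT_\nu}$ consists of the elements that commute with $\cT_\nu$.

\begin{lemma}\label{param}
Suppose that $Q_A$ is rigid, that $\fr$ is admissible, and that $f\in\fr$ converges. Then there is a family $F_t\in I+\fr$, with coefficients polynomial in $t\in\cc$ and $F_0=I$, such that
\begin{itemize}
\item[(i)] $(I+tf)^{-1}F_t$ commutes with $\cT_1$, and $F_t$ commutes with $\cT_2$;
\item[(ii)] for each $h\in H$, the map $F_thF_t^{-1}(v)$ is holomorphic in $(t,v)$ near $\{|t|\leq1\}\times\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi_1=I+t_1f$ and $\psi_2=I+t_2\,\rho f\rho$. We construct $F\in I+\fr$, degree by degree, so that $\psi_\nu^{-1}F$ commutes with $\cT_\nu$ for $\nu=1,2$.

Suppose that this holds in degrees less than $d$, and let $u_\nu\in\fr_d$ be the part of degree $d$ of $\psi_\nu^{-1}F$. Using a fixed linear splitting in \eqref{split}, write $u_1-u_2=b_1-b_2$ with $b_\nu\in\fr_d^{\cT_\nu}$. Adding $b_1-u_1=b_2-u_2$ to $F$ completes the step.

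The part of degree $d$ of $F$ is a polynomial of degree at most $d-1$ in $(t_1,t_2)$, because this property is stable under composition and inversion. The same holds for $FhF^{-1}$.

We have $FgF^{-1}=\psi_\nu g\psi_\nu^{-1}$ for $g\in\cT_\nu$. When $t_2=\ov t_1$, we also have $\psi_2=\rho\psi_1\rho$, so $FhF^{-1}$ converges by Lemma~\ref{reduce}\,(ii). By Baire's theorem, its parts of degree $d$ are bounded by $C^d$ on some square in the real plane $t_2=\ov t_1$. The Bernstein--Walsh inequality for an interval, applied in each of the two real variables, gives such a bound on every compact subset of $\cc^2$. Now take $(t_1,t_2)=(t,0)$.
\end{proof}

Suppose that $V=W\oplus\rho W\oplus W'$ with $G$-invariant summands. Let $\fr$ be a space of maps of $W$ that is admissible except for the requirement on $\rho$. Then $\fr\oplus\rho\fr\rho$ is admissible on $V$. For an isolated base $\alpha\neq\ov\alpha$ we may therefore work on $W_\alpha$ and ignore $\rho$. We do so below without further mention.

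\subsection{Non-Brjuno polygons}
Yoccoz \cite{Yo95} proved that a quadratic polynomial is not linearizable at a fixed point with non-Brjuno multiplier. Put $\chi(x)=x(1+x^2)^{1/2}$. We use the following consequence.

\medskip\noindent
$(*)$ {\it Let $b$ be non-Brjuno, and let $\theta(x)=x+\cdots$ be an odd formal series with $\theta(b\theta^{-1}(x))=\chi(bx)$. Then $\theta(2\theta^{-1}(x))$ diverges.}
\medskip

Indeed, otherwise $\theta$ would converge by Koenigs' theorem. Then $\theta(\sqrt w)^2$ would linearize $b^2w(1+b^2w)$.

We assume that $Q_A$ is rigid, and derive a contradiction in each case of Theorem~\ref{nonrigid}.

\subsubsection*{Polygons of rank two}
Let $Z=X_\alpha$, and let $x\in Z$ denote the image of $v$. Up to sign, $\cT_1$ and $\cT_2$ act on $Z$ through single reflections $s$ and $s'$. The product $ss'$ has non-Brjuno eigenvalues $b^{\pm1}$. Let
\begin{equation}\label{radial}
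\fr=\{v\mapsto c(x)v\colon c\text{ an even formal series on }Z,\ c(0)=0\}.
\end{equation}
Then $I+\fr$ is a group normalized by $G$, and by $\rho$ if $\alpha=\ov\alpha$. The forms of degree $2k$ on $Z$ make up a space of dimension $2k+1$. The invariants of $s$ and of $s'$ each have dimension $k+1$, while those of $ss'$ have dimension $1$. This proves \eqref{split}.

Apply Lemma~\ref{param} with $f=((1+x_1^2)^{1/2}-1)v$, and put $\psi=I+f$. All the maps descend to $Z$. There $F_1$ restricts to an odd series $\theta$ on the $x_1$-axis, and $F_1ss'F_1^{-1}=\psi s\psi^{-1}s'$. The reflections $s,s'$ exchange the two axes, and $\psi$ is the identity on the $x_2$-axis. Hence $\theta(b\theta^{-1}(x_1))=\chi(bx_1)$, where $b$ is the eigenvalue of $ss'$ on the $x_1$-axis. Some $h\in H$ acts on $Z$ as $\operatorname{diag}(2,1/2)$. So Lemma~\ref{param}\,(ii) contradicts $(*)$.

\subsubsection*{Isolated non-degenerate polygons}
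Here $X_\alpha=W_\alpha$ is a direct summand of $V$, and each $k$ in \eqref{poly} occurs once. Changing the signs of the coordinates and of $a$, we may assume that all signs in \eqref{poly} are $+$. Let $\fr$ consist of the maps
\[
(c_1(x_1),\dots,c_r(x_r)),\qquad c_k\text{ odd},\quad c_k=O(3),
\]
extended by zero to the complementary summand. The group $I+\fr$ is normalized by $G$. If $\alpha=\ov\alpha$, then $\rho$ normalizes the torus $L_\alpha$, so it permutes the axes and normalizes $I+\fr$.

For odd $d$, the space $\fr_d$ has dimension $r$, and each $\fr_d^{\cT_\nu}$ has dimension $r/2$. An element of their intersection commutes with $L_\alpha$, so it vanishes. This proves \eqref{split}.

Apply Lemma~\ref{param} with $f=(\chi(x_1)-x_1,0,\dots,0)$, and write $F_1=(\theta_1(x_1),\dots,\theta_r(x_r))$. If the exchange $k=1$ belongs to $\cT_1$, property (i) says that
\[
\chi^{-1}\circ\theta_1=\theta_2=\dots=\theta_r,\qquad\theta_r(ax)=a\theta_1(x).
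\]
Otherwise it says that $\theta_1=\dots=\theta_r$ and $\theta_r(ax)=a\chi^{-1}(\theta_1(x))$. In both cases $\theta_1(b\theta_1^{-1}(x))=\chi(bx)$ with $b=a^{\pm1}$. Some $h\in H$ acts on $X_\alpha$ as $\operatorname{diag}(2,1/2,1,\dots,1)$, and again we contradict $(*)$.

\subsection{Parabolic bases}\label{parab}
If $\alpha$ is parabolic, the $\ell_i$ with $i\in\alpha$ are proportional, so $\ell_i(e_j)\neq0$ for $i,j\in\alpha$. Hence $\alpha$ has exactly two vertices, with generators $s\in\cT_1$ and $s'\in\cT_2$. On the two-dimensional quotient $Z=W_\alpha$, the product $ss'$ is unipotent and different from $I$. We shall only use that one of $\pm ss'$ has this property.

The same count of dimensions shows that \eqref{radial} is admissible. In suitable coordinates $(x,y)$ on $Z$,
\[
s'(x,y)=\pm(x,-y),\qquad s(x,y)=\pm(x,x-y).
\]
Apply Lemma~\ref{param} with
\[
f=c(x,y)v,\qquad c(x,y)=\sum_{k\geq1}kx(y-x/2)^{2k-1},
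\]
and write $\partial_tF_t|_{t=0}=\phi(x,y)v$. By (i), $\phi$ is even in $y$, and $\phi-c$ is invariant under $y\mapsto x-y$. Since $c(x,x-y)=-c(x,y)$, we get
\[
\phi(x,y)-\phi(x,y-x)=2c(x,y).
\]
The Bernoulli polynomials satisfy $\mathsf B_n(u+1)-\mathsf B_n(u)=nu^{n-1}$. Hence, up to a series in $x$ alone,
\[
\phi(x,y)=\sum_{k\geq1}x^{2k}\,\mathsf B_{2k}\Bigl(\frac yx+\frac12\Bigr).
\]
Some $h\in H$ acts on $Z$ as $(x,y+x/2)$. Differentiating $h^{-1}F_thF_t^{-1}$ at $t=0$, we see from (ii) that $\phi\circ h-\phi$ converges. But
\[
(\phi\circ h-\phi)(x,0)=\sum_{k\geq1}(2-2^{1-2k})\,\mathsf B_{2k}(0)\,x^{2k}
\]
diverges, since $|\mathsf B_{2k}(0)|\geq2(2k)!/(2\pi)^{2k}$. This completes the proof of Theorem~\ref{nonrigid}. \qed

\subsection{Necessary and sufficient conditions}

\begin{proof}[Proof of Theorem~\ref{nonres}]
Suppose that the $j$th equation has the stated form. Then $\{j,p+j\}$ is a self-conjugate base of rank $2$, on which $s_{p+j}s_j$ has trace $4|a_{jj}|^2-2$. Its eigenvalues are thus $\mu^{\pm1}$, and both reflections exchange its eigenlines. So the base is a non-Brjuno polygon, and Theorem~\ref{nonrigid}\,(i) applies.

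Conversely, suppose that $Q_A$ is not rigid. By non-resonance, the eigenvalues of $\sigma$ are distinct and differ from $\pm1$, and no quotient of two of them is a root of unity. A base of rank one would give an eigenvalue $\pm1$, and a degenerate base would give the eigenvalue $1$. So (R1) and (R3) hold. By Theorem~\ref{rigid}, some base $\alpha$ is a non-Brjuno polygon, and it is non-degenerate.

Let $r_\alpha=2k$. The map $\sigma$ permutes the axes of $X_\alpha$ in two cycles of length $k$. So its spectrum on $X_\alpha$ is invariant under multiplication by $k$th roots of unity. Hence $k=1$ and $\#\alpha=2$.

The two eigenvalues on $X_\alpha$ have modulus one. As $\rho\sigma\rho=\sigma^{-1}$, they are also the eigenvalues on $X_{\ov\alpha}$. Therefore $\alpha=\ov\alpha=\{j,p+j\}$ for some $j$. No arrow enters $\alpha$, so $a_{jk}=0$ for $k\neq j$. The $j$th equation thus has the stated form.
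\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
(i) Sufficiency is Theorem~\ref{rigid}. Suppose that $V$ is a direct sum of irreducible submodules. Each $e_i$ spans the $(-1)$-eigenspace of $s_i$. So it lies in one summand, and $\ell_i$ vanishes on the others. The summands are therefore the spaces $W_\alpha$ of isolated non-degenerate bases. Thus (R1) and (R3) hold, and (R2) is necessary by Theorem~\ref{nonrigid}\,(ii).

Let $p\leq2$, and let $\alpha$ be a base that is parabolic or a non-Brjuno polygon. The bases $\alpha$ and $\ov\alpha$ are equal or disjoint. If they are disjoint, they have two vertices each and exhaust the graph, so $\alpha$ is isolated. If they are equal, then either $r_\alpha\leq2$, or $\alpha$ is the whole graph and $r_\alpha=4$. Theorem~\ref{nonrigid} applies in all cases.

It remains to suppose that (R1) holds and (R3) fails. Then $p=2$ and $A$ has a zero row, say the first, so that $\{1\}$ and $\{3\}$ are bases. If $a_{21}=0$, every vertex lies in a base. If $a_{21}a_{22}\neq0$, the vertices $2$ and $4$ can each be reached from both bases. Hence $a_{22}=0\neq a_{21}$. Then $V=Z\oplus\rho Z$, where $Z=\operatorname{span}\{e_1,e_4\}$ is invariant. On $Z$, the maps $s_2,s_3$ are trivial, and $-s_4s_1$ is unipotent and different from $I$. By subsection~\ref{parab}, $Q_A$ is not rigid.

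(ii) The whole graph is a single base, of rank $2p\geq4$. In a polygon of rank at least $4$, we have $\ell_i(e_j)\ell_j(e_i)\in\{0,1\}$ whenever $s_i\in\cT_1$ and $s_j\in\cT_2$. Here $\ell_{p+1}(e_1)\ell_1(e_{p+1})=4|a_{11}|^2\notin\{0,1\}$. So condition R holds.
\end{proof}

\end{document}
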